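\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\data}{\mathcal{D}}
\newcommand{\dz}{\mathsf{d}_0}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\dt}{\mathsf{dt}}
\newcommand{\rel}[1]{\llbracket #1\rrbracket}
\newcommand{\go}[2]{\xrightarrow{#1\,:\,#2}}
\newcommand{\nrt}{\textnormal{\textsf{NRT}}}
\newcommand{\PSpace}{\textnormal{\textsc{PSpace}}}
\newcommand{\PTime}{\textnormal{\textsc{PTime}}}
\newcommand{\NL}{\textnormal{\textsc{NLogSpace}}}

\title{On Computability of Register Transducers: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
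Exibard, Filiot and Reynier proved that a function of infinite data words
defined by a non-deterministic register transducer is computable exactly when
it is continuous, and that this property, like functionality, is
\PSpace-complete. We give a short, self-contained proof. Each run marks one
output letter and pays its position as a cost. Discontinuity then amounts to a
single pattern, built around a loop of cost zero, which the pigeonhole
principle provides without any case analysis. No result on transducers over
finite alphabets is used. The same argument yields their bound of $2k+3$ data
values for $k$ registers, and puts the test-free case in \NL.
\end{abstract}

\section{Introduction}

\paragraph{Context}
A non-deterministic register transducer (\nrt) reads an infinite word over an
infinite alphabet, stores some of its data in registers, and outputs register
contents. It can make guesses about the whole future of its input. So even when
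it defines a function, there may be no program that produces the output while
reading the input. The main theorem of Exibard, Filiot and Reynier determines
when there is one.

\begin{theorem}[\cite{EFR}]\label{thm:main}
Deciding whether an \nrt{} defines a function is \PSpace-complete. Such a
function is computable if and only if it is continuous, and a machine computing
it can then be constructed from the \nrt. Deciding whether it is computable is
\PSpace-complete.
\end{theorem}

\paragraph{The Original Proof}
The difficult part is to decide continuity. The proof in~\cite{EFR} builds
register automata for interleaved pairs of runs in order to bound the number of
data. It then cuts the runs into three long blocks and pumps, with two cases
according to whether the second run keeps producing output. This reduces the
problem to finite alphabets. There it invokes the decision procedure of Dave,
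Filiot, Krishna and Lhote~\cite{DFKL}, which needs its own characterisation by
a pattern, again with two cases, and an algorithm for finding mismatches.

\paragraph{Contributions}
We prove Theorem~\ref{thm:main} from the definitions; the only outside result
is Savitch's theorem $\textsc{NPSpace}=\PSpace$~\cite{Sav}. The simplification
comes from marking the mismatch \emph{before} pumping. We replace the
transducer by two automata without output, called \emph{probes}, which accept
at cost $i$ when the $i$th output letter is, respectively is not, a given
letter. This has three effects.
\begin{enumerate}
\item The cost paid so far by an accepting run is bounded, whereas the length
  of its output is not. We can therefore include it in the pigeonhole argument
  and obtain a loop of cost zero at once. This replaces the three blocks, the
  two cases and the appeal to~\cite{DFKL} (Theorem~\ref{thm:cont}).
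\item Outputs are compared with a fixed letter and never with each other. Data
  can thus be renamed step by step, without interleaving runs
  (Lemma~\ref{lem:rename}).
\item Both decision problems become the search for a path of weight zero in a
  finite graph (Lemma~\ref{lem:zero}). This also covers test-free \nrt, which
  need separate arguments in~\cite{EFR}.
\end{enumerate}

\paragraph{Related Work}
Over finite alphabets, Prieur~\cite{Pri} decided continuity by constructing a
transducer for a topological closure and testing its functionality. The
two-case criterion mentioned above is also the one used in~\cite{CD}. Exibard,
Filiot, Lhote and Reynier~\cite{EFLR} reproved Theorem~\ref{thm:main} through
structural patterns and small witness properties, and report that Prieur's
method can also be adapted. Their results extend to richer data domains and to
data guessing, which we do not consider.

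Our tools are classical, and the contribution is the way probes combine them.
Lemma~\ref{lem:rename} is the renaming argument of Kaminski and
Francez~\cite{KF}, applied to two runs as in~\cite{EFR}. Guessing a mismatch
and checking its position with counters goes back at least to Gurari and
Ibarra~\cite{GI}; see also~\cite{AC,FMR} and the test-free case of~\cite{EFR}.
Lemma~\ref{lem:zero} is the folklore hill-cutting argument for one counter
(see~\cite{CCHPW} for its history and sharper bounds). The machine of
Theorem~\ref{thm:comp}, which waits until a letter is safe, is essentially that
of~\cite{DFKL,EFR}. The lower bounds follow~\cite{EFR}, with a direct proof in
place of the hardness of register automata emptiness~\cite{DL}.

\paragraph{Outline}
Section~\ref{sec:prelim} introduces probes and proves the two lemmas.
Sections~\ref{sec:fun} and~\ref{sec:cont} prove Theorem~\ref{thm:main}, as
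Corollary~\ref{cor:fun}, Theorem~\ref{thm:comp} and Corollary~\ref{cor:cont}.
Section~\ref{sec:tf} treats test-free transducers.

\section{Data Words and Register Transducers}\label{sec:prelim}

Fix finite alphabets $\Sigma,\Gamma$ of \emph{labels} and a countably infinite
set $\data$ of \emph{data}, identified with $\mathbb N$, with a distinguished
element $\dz$. Input letters belong to $\Sigma\times\data$ and output letters
to $\Gamma\times\data$. The datum of a letter $a$ is $\dt(a)$. We write $x[i]$
for the $i$th letter of a word $x$, counting from $1$, and $x[{:}n]$ for its
prefix of length $n$. A word is \emph{over} $X\subseteq\data$ if all its data
lie in $X$.

\subsection{Register Transducers}

\begin{definition}
An \nrt{} $T$ consists of a finite set $Q$ of states, an initial state, a set
of accepting states, a set $R$ of $k$ registers, and finitely many transitions
\[
\bigl(q,\ \sigma,\ \phi,\ \mathsf{asgn},\
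(\gamma_1,r_1)\cdots(\gamma_\ell,r_\ell),\ q'\bigr).
\]
Here $q,q'\in Q$, $\sigma\in\Sigma$, $\mathsf{asgn}\subseteq R$, $\ell\ge0$,
$(\gamma_j,r_j)\in\Gamma\times R$, and the \emph{test} $\phi$ is a Boolean
combination of $\top$ and atoms $r^=$, $r^{\neq}$ with $r\in R$.
\end{definition}

A \emph{configuration} is a pair $(q,\tau)$ with $\tau:R\to\data$. It is
accepting if $q$ is. The transition above gives a \emph{step}
$(q,\tau)\xrightarrow{(\sigma,d)\mid o}(q',\tau')$ whenever $\phi$ holds, where
$r^=$ means $\tau(r)=d$ and $r^{\neq}$ means $\tau(r)\neq d$. The valuation
$\tau'$ is obtained by storing $d$ in the registers of $\mathsf{asgn}$, and the
output is $o=(\gamma_1,\tau'(r_1))\cdots(\gamma_\ell,\tau'(r_\ell))$.

A \emph{run} is an infinite sequence of consecutive steps from the
configuration $c_0$, which has the initial state and $\dz$ in every register.
It is \emph{accepting} if it is infinitely often in an accepting configuration.
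As in~\cite{EFR}, accepting runs are assumed to have infinite output, which one
more bit in the states can enforce. The relation $\rel T$ consists of the pairs
(input, output) of accepting runs. We call $T$ \emph{functional} if $\rel T$ is
a partial function.

\subsection{Probes and Their Technical Properties}

\begin{definition}[Probes]
Let $b\in\Gamma\times\data$. The \emph{probes} $A_b$ and $B_b$ are B\"uchi
automata whose edges carry an input letter and a cost. Their states are the
pairs $(c,m)$ of a configuration of $T$ and a \emph{flag} $m\in\{0,1\}$. The
initial state is $\iota=(c_0,0)$, and $(c,m)$ is accepting if $c$ is accepting
and $m=1$. Each step $c\xrightarrow{a\mid o}c'$ of $T$ gives the edges
\[
(c,0)\go{a}{|o|}(c',0),\qquad
(c,0)\go{a}{j}(c',1),\qquad
(c,1)\go{a}{0}(c',1),
\]
where $j$ ranges over the positions of $o$ with $o[j]=b$ in $A_b$, and over
those with $o[j]\neq b$ in $B_b$.
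\end{definition}

We write $p\go{u}{i}q$ for a path that reads $u$ and has total cost $i$. Runs
of probes start in $\iota$, and $L_i(A)$ is the set of words on which $A$ has
an accepting run of total cost $i$. An accepting run of a probe is an accepting
run of $T$ with one output letter marked, and its cost is the position of that
letter. Hence
\begin{equation}\label{eq:probe}
\begin{aligned}
L_i(A_b)&=\{x\mid (x,y)\in\rel T\text{ for some $y$ with }y[i]=b\},\\
L_i(B_b)&=\{x\mid (x,y)\in\rel T\text{ for some $y$ with }y[i]\neq b\}.
\end{aligned}
\end{equation}
Once a run has visited an accepting state, it pays nothing more.

Call $X\subseteq\data$ \emph{large} if it is finite, contains $\dz$, and
$|X|\geq 2k+3$. On words over $X$, a probe only visits states whose registers
hold data from $X$. There are
\[
N=2\,|Q|\,|X|^k
\]
such states. With the edges that read letters over $X$, they form the probe
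\emph{over $X$}.

Transitions only compare and copy data, so every permutation of $\data$ maps
steps to steps. If it fixes $\dz$, it also preserves $\rel T$. Thus, when a
letter $b$ witnesses a failure of functionality or continuity, we may assume
\emph{by symmetry} that $\dt(b)\in X$: otherwise, swap $\dt(b)$ everywhere with
an element of $X\setminus\{\dz\}$.

\begin{lemma}\label{lem:rename}
Let $X$ be large and $b\in\Gamma\times X$. Consider two runs, each of $A_b$ or
of $B_b$, on words $x$ and $x'$. They can be turned into runs of the same
probes on words over $X$, so that each run keeps its sequence of costs and the
times at which it is in an accepting state, and the new inputs agree wherever
$x$ and $x'$ do. A common prefix of $x$ and $x'$ that is already over $X$ is
left unchanged.
\end{lemma}

\begin{proof}
Let $S_t$ consist of $\dt(b)$ and the register contents of both runs after $t$
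edges. We choose permutations $\pi_0=\mathrm{id},\pi_1,\dots$ of $\data$ with
$\pi_t(S_t)\subseteq X$. For $t\geq1$, the set
$S_{t-1}\cup\{\dt(x[t]),\dt(x'[t])\}$ contains $S_t$ and has at most $2k+3$
elements. So some permutation $\pi_t$ maps it into $X$ and agrees with
$\pi_{t-1}$ on $S_{t-1}$. Take $\pi_t=\pi_{t-1}$ whenever possible.

Apply $\pi_t$ to the $t$th edge of both runs. Since $\pi_t$ fixes $\dt(b)$, the
image of an edge is an edge of the same probe, with the same cost, flags and
states of $T$. Consecutive edges still fit together, as $\pi_t$ and $\pi_{t-1}$
agree on $S_{t-1}$. Equal letters $x[t]=x'[t]$ remain equal, and
$\pi_t=\mathrm{id}$ as long as both inputs stay over $X$.
\end{proof}

The second lemma will serve to compare two costs. Paths may repeat vertices.

\begin{lemma}\label{lem:zero}
Consider a directed graph with $V$ vertices and integer weights in $[-W,W]$,
where $W\geq1$. Along a shortest path of weight $0$ between two given vertices,
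the running weight has absolute value less than $2V^2W^2$.
\end{lemma}

\begin{proof}
Otherwise, up to negating all weights, the running weight reaches at least
$2V^2W^2$. For $h=W,2W,\dots,2V^2W^2$, let $\theta_h$ be the segment between
the first and the last moment at which it is at least $h$. The running weight
starts and ends at $0$, so at both moments it lies in $[h,h+W)$. Hence
$\theta_h$ has weight strictly between $-W$ and $W$, and $\theta_{h+W}$ is a
proper part of $\theta_h$. There are $2V^2W>V^2(2W-1)$ segments, so two of them
have the same endpoints and the same weight. Replacing the outer one by the
inner one gives a shorter path of weight $0$, a contradiction.
\end{proof}

\section{Functionality of NRT}\label{sec:fun}

\begin{theorem}\label{thm:fun}
For an \nrt{} $T$ and a large set $X$, the following are equivalent.
\begin{enumerate}[(a)]
\item $T$ is not functional.
\item For some $b\in\Gamma\times X$, some $i$, and finite words $u,v,w$ over
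  $X$ with $v\neq\varepsilon$, there are paths
  \begin{align*}
  \text{in }A_b:\quad&\iota\go{u}{i}p\go{v}{0}p'\go{w}{0}p,\\
  \text{in }B_b:\quad&\iota\go{u}{i}q\go{v}{0}q'\go{w}{0}q,
  \end{align*}
  where $p$ and $q'$ are accepting.
\item Some word over $X$ has two different outputs.
\end{enumerate}
\end{theorem}

\begin{proof}
(a)$\Rightarrow$(b). By~\eqref{eq:probe}, some word lies in
$L_i(A_b)\cap L_i(B_b)$ for some $i$ and $b$. By symmetry and
Lemma~\ref{lem:rename}, we may take $b$ and this word over $X$. Along the two
accepting runs, some pair of states $(p,q)$ with $p$ accepting then occurs
infinitely often. Cut the runs at an occurrence of $(p,q)$ where both flags are
$1$, at a later accepting state $q'$ of the second run, and at a still later
occurrence of $(p,q)$.

(b)$\Rightarrow$(c). The word $u(vw)^\omega$ lies in $L_i(A_b)\cap L_i(B_b)$.

(c)$\Rightarrow$(a) is immediate.
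\end{proof}

\begin{corollary}\label{cor:fun}
Functionality of \nrt{} is \PSpace-complete.
\end{corollary}

\begin{proof}
\emph{Upper bound.} Take a large $X$ of size $2k+3$, and let $W\geq1$ bound the
output length of the transitions. To test~(b), guess $b,p,q,p',q'$. The paths
on $v$ and $w$ are found by ordinary reachability, following edges of cost $0$
in both probes on the same letters. For the paths on $u$, let $G$ be the
product of the two probes over $X$: it has an edge $(p_1,q_1)\to(p_2,q_2)$ of
weight $\alpha-\beta$ whenever $p_1\go{a}{\alpha}p_2$ in $A_b$ and
$q_1\go{a}{\beta}q_2$ in $B_b$ for some $a\in\Sigma\times X$. We need a path of
weight $0$ in $G$ from $(\iota,\iota)$ to $(p,q)$. Guess it edge by edge,
storing only the current vertex and the running weight. By
Lemma~\ref{lem:zero}, $O(\log N+\log W)$ bits suffice, which is polynomial in
the size of $T$. Edges are checked directly on the transitions of $T$. We
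conclude by Savitch's theorem and the closure of \PSpace{} under complement.

\emph{Lower bound.} It is \PSpace-hard to decide whether a Turing machine with
tape alphabet $\{0,1\}$, confined to $n$ cells ($n$ in unary) that initially
hold $0$, accepts. We simulate such a machine by an \nrt{} with
$\Sigma=\Gamma=\{0,1\}$ and registers $r_0,\dots,r_n$, whose states record the
control state and the head position. The register $r_0$ always holds $\dz$, and
$r_j$ holds $\dz$ exactly when cell $j$ holds $0$. To read $0$ or $1$ in cell
$j$, test $r_0^=\wedge r_j^=$ or $r_0^=\wedge r_j^{\neq}$ respectively. To
write $0$ or $1$, test $r_0^=$ or $r_0^{\neq}$ respectively, and store the
datum in $r_j$. These transitions read the label $0$ and output nothing. They
can reach a designated state $g$ if and only if the machine accepts.

Add two states $g_0,g_1$, the only accepting ones, and the following
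transitions, shown as label $\mid$ output, with test $\top$ and no assignment:
\begin{equation}\label{eq:gadget}
g\xrightarrow{0\mid\varepsilon}g,\qquad
g\xrightarrow{0\mid\varepsilon}g_\gamma,\qquad
g_\gamma\xrightarrow{0\mid(\gamma,r_0)}g_\gamma\qquad(\gamma\in\{0,1\}).
\end{equation}
If $g$ is unreachable, the domain is empty. Otherwise some input has both
outputs $(0,\dz)^\omega$ and $(1,\dz)^\omega$.
\end{proof}

\section{Computability and Continuity}\label{sec:cont}

Let $f$ be a partial function from $(\Sigma\times\data)^\omega$ to
$(\Gamma\times\data)^\omega$.

\begin{definition}[Computability]
The function $f$ is \emph{computable} if some deterministic Turing machine,
with a one-way input tape, a work tape and a one-way write-only output tape,
behaves as follows on every $x\in\dom(f)$: as it reads more and more of $x$,
the word it has written converges to $f(x)$.
\end{definition}

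\begin{definition}[Continuity]
The function $f$ is \emph{continuous at} $x\in\dom(f)$ if for every $i$ there
is an $n$ such that $f(x')[i]=f(x)[i]$ for all $x'\in\dom(f)$ that begin with
$x[{:}n]$. It is \emph{continuous} if this holds at every $x\in\dom(f)$.
\end{definition}

This is continuity for the Cantor distance, stated one output position at a
time. Now let $f=\rel T$. Say that a finite word $u$ \emph{forces} $(i,b)$ if
no word of $L_i(B_b)$ begins with $u$. By~\eqref{eq:probe}, $f$ is continuous
at $x$ if and only if, for every $i$, some prefix of $x$ forces $(i,f(x)[i])$.

\begin{lemma}\label{lem:force}
Given $T$, $u$, $i$ and $b$, it is decidable whether $u$ forces $(i,b)$.
\end{lemma}

\begin{proof}
Take a large $X$ containing the data of $u$ and $b$. If a word of $L_i(B_b)$
begins with $u$, then so does one over $X$, by Lemma~\ref{lem:rename} applied
to two copies of the same run. The words of $L_i(B_b)$ over $X$ are recognised
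by a finite B\"uchi automaton, namely $B_b$ over $X$ with the cost so far, up
to $i$, recorded in its states. It remains to check whether this automaton can
reach a cycle through an accepting state after reading $u$.
\end{proof}

\begin{theorem}\label{thm:comp}
A function $f=\rel T$ is computable if and only if it is continuous. In that
case a machine computing it can be constructed from $T$.
\end{theorem}

\begin{proof}
A machine computing $f$ writes $f(x)[i]$ after reading a finite prefix of $x$,
and writes the same letter on every input with this prefix. So $f$ is
continuous.

Conversely, for $i=1,2,\dots$, let the machine enumerate the pairs $(n,b)$ with
$n\geq i$, reading and storing its input $x$ as needed, until it finds by
Lemma~\ref{lem:force} that $x[{:}n]$ forces $(i,b)$. It then writes $b$. If
$x\in\dom(f)$, this letter is $f(x)[i]$, because $x\notin L_i(B_b)$. If $f$ is
continuous at $x$, every search terminates.
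\end{proof}

We come to the central step.

\begin{theorem}\label{thm:cont}
For a function $f=\rel T$ and a large set $X$, the following are equivalent.
\begin{enumerate}[(a)]
\item $f$ is not continuous.
\item For some $b\in\Gamma\times X$, some $j\leq i$, and finite words
  $u,v,w,z$ over $X$ with $v,z\neq\varepsilon$, there are paths
  \begin{align*}
  \text{in }A_b:\quad&\iota\go{u}{i}p\go{v}{0}p,\\
  \text{in }B_b:\quad&\iota\go{u}{j}q\go{v}{0}q\go{w}{i-j}s\go{z}{0}s,
  \end{align*}
  where $p$ and $s$ are accepting.
\item The restriction of $f$ to words over $X$ is not continuous.
\end{enumerate}
\end{theorem}

\begin{proof}
(a)$\Rightarrow$(b). There are $x\in\dom(f)$ and $i$ such that no prefix of $x$
forces $(i,b)$, where $b=f(x)[i]$. By symmetry, assume $b\in\Gamma\times X$.
Take an accepting run of $A_b$ on $x$ of cost $i$, and a time $n$ by which it
has visited accepting states more than $N^2(i+1)$ times. As $x[{:}n]$ does not
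force $(i,b)$, there is an accepting run of $B_b$ of cost $i$ on a word
beginning with $x[{:}n]$. By Lemma~\ref{lem:rename}, we may assume that both
runs read words over $X$, still with the same first $n$ letters.

At each of those visits, record the states of the two runs and the cost paid so
far by the second. There are at most $N^2(i+1)$ possible records, so some
record $(p,q,j)$ occurs twice. Let $u$ be the input up to the first occurrence
and $v$ the input between the two. The first run pays $i$ on $u$ and nothing on
$v$, since $p$ is accepting. The second pays $j$ on $u$ and nothing on $v$,
since the records are equal. Later on, the second run visits some accepting
state $s$ twice, which gives $w$ and $z$.

(b)$\Rightarrow$(c). The words $uv^nwz^\omega\in L_i(B_b)$ converge to
$uv^\omega\in L_i(A_b)$. By~\eqref{eq:probe}, the $i$th letter of
$f(uv^\omega)$ is $b$, while that of $f(uv^nwz^\omega)$ never is.

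(c)$\Rightarrow$(a) is immediate.
\end{proof}

\begin{remark}
If the flag of $q$ is $1$, the mismatch occurs before the loop on $v$. If it is
$0$, the second run outputs nothing on that loop. These are the two cases
of~\cite{DFKL,EFR}; neither the proof above nor the algorithm below has to tell
them apart. Also, the equivalences (a)$\Leftrightarrow$(c) of
Theorems~\ref{thm:fun} and~\ref{thm:cont} pass to any infinite $X\ni\dz$, by
taking a large subset. They thus give both theorems of~\cite{EFR} on $2k+3$
data values.
\end{remark}

\begin{corollary}\label{cor:cont}
For functions defined by \nrt, continuity and computability are
\PSpace-complete.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:comp}, it suffices to treat continuity.

\emph{Upper bound.} Take $X$ and $G$ as in Corollary~\ref{cor:fun}. To
test~(b), guess $b,p,q,s$, and find the loops on $v$ and $z$ by ordinary
reachability along edges of cost $0$. Add to $G$ a disjoint copy of $B_b$ over
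$X$, weighted by the negated costs, and one edge of weight $0$ from $(p,q)$ to
the copy of $q$. The remaining paths, on $u$ and $w$, amount exactly to a path
of weight $0$ from $(\iota,\iota)$ to the copy of $s$. This graph has $N^2+N$
vertices, so Lemma~\ref{lem:zero} gives polynomial space as before.

\emph{Lower bound.} In~\eqref{eq:gadget}, let the transition from $g$ to $g_1$
read the label $1$ instead of $0$. The \nrt{} is now functional: an input in
its domain is mapped to $(1,\dz)^\omega$ if it contains the label $1$, and to
$(0,\dz)^\omega$ otherwise. If $g$ is unreachable, the function is empty, hence
continuous. If $g$ is reached on $u$, the words
$u(0,\dz)^n(1,\dz)(0,\dz)^\omega$ show that it is not continuous at
$u(0,\dz)^\omega$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Test-free Register Transducers}\label{sec:tf}

An \nrt{} is \emph{test-free} if all its tests are $\top$. For this class, both
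problems are proved to be in \PTime{} in~\cite{EFR}, using Parikh automata.
Probes give this with no new pattern, because they need to follow only the
register from which the marked letter is taken.

\begin{theorem}
Functionality of test-free \nrt, and continuity of the functions they define,
are in \NL.
\end{theorem}

\begin{proof}
For $r\in R$, build $A_b^r$ and $B_b^r$ from the transitions of $T$ in the same
way as $A_b$ and $B_b$, except that they store only the content of $r$, and may
raise the flag only on an output letter taken from $r$. No test can block a
transition, so their runs lift to runs of the full probes. Thus
$L_i(A_b^r)\subseteq L_i(A_b)$ and $L_i(B_b^r)\subseteq L_i(B_b)$.

Consider condition~(b) of Theorem~\ref{thm:fun} or Theorem~\ref{thm:cont}. Each
of its two paths raises the flag exactly once. So if (b) holds for $A_b,B_b$,
it holds for $A_b^r,B_b^{r'}$ for some $r,r'\in R$. Conversely, if it holds for
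$A_b^r,B_b^{r'}$, the inclusions above give~(c) with the same words as before.
We may therefore guess $r,r'$ and run the algorithms of
Corollaries~\ref{cor:fun} and~\ref{cor:cont} on these automata. They have only
$2|Q|(2k+3)$ states over $X$, so logarithmic space suffices. Finally, \NL{} is
closed under complement~\cite{Imm,Sze}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AC} R.~Alur and P.~\v{C}ern\'y. Streaming transducers for algorithmic
verification of single-pass list-processing programs. In \emph{POPL}, 2011.

\bibitem{CD} O.~Carton and G.~Dou\'eneau-Tabot. Continuous rational functions
are deterministic regular. In \emph{MFCS}, 2022. arXiv:2204.11235.

\bibitem{CCHPW} D.~Chistikov, W.~Czerwi\'nski, P.~Hofman, M.~Pilipczuk and
M.~Wehar. Shortest paths in one-counter systems. \emph{Log. Methods Comput.
Sci.} 15(1:19), 2019.

\bibitem{DFKL} V.~Dave, E.~Filiot, S.~N.~Krishna and N.~Lhote. Synthesis of
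computable regular functions of infinite words. \emph{Log. Methods Comput.
Sci.} 18(2:23), 2022. arXiv:1906.04199.

\bibitem{DL} S.~Demri and R.~Lazi\'c. LTL with the freeze quantifier and
register automata. \emph{ACM Trans. Comput. Log.} 10(3), 2009.

\bibitem{EFLR} L.~Exibard, E.~Filiot, N.~Lhote and P.-A.~Reynier. Computability
of data-word transductions over different data domains. \emph{Log. Methods
Comput. Sci.} 18(3:9), 2022. arXiv:2101.07038.

\bibitem{EFR} L.~Exibard, E.~Filiot and P.-A.~Reynier. On computability of data
word functions defined by transducers. In \emph{FoSSaCS}, 2020.
arXiv:2002.08203.

\bibitem{FMR} E.~Filiot, N.~Mazzocchi and J.-F.~Raskin. A pattern logic for
automata with outputs. In \emph{DLT}, 2018. arXiv:1810.03515.

\bibitem{GI} E.~M.~Gurari and O.~H.~Ibarra. A note on finite-valued and
finitely ambiguous transducers. \emph{Math. Systems Theory} 16:61--66, 1983.

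\bibitem{Imm} N.~Immerman. Nondeterministic space is closed under
complementation. \emph{SIAM J. Comput.} 17(5):935--938, 1988.

\bibitem{KF} M.~Kaminski and N.~Francez. Finite-memory automata.
\emph{Theoret. Comput. Sci.} 134(2):329--363, 1994.

\bibitem{Pri} C.~Prieur. How to decide continuity of rational functions on
infinite words. \emph{Theoret. Comput. Sci.} 250, 2001; erratum in vol.~276,
2002.

\bibitem{Sav} W.~J.~Savitch. Relationships between nondeterministic and
deterministic tape complexities. \emph{J. Comput. System Sci.} 4(2):177--192,
1970.

\bibitem{Sze} R.~Szelepcs\'enyi. The method of forced enumeration for
nondeterministic automata. \emph{Acta Inform.} 26(3):279--284, 1988.

\end{thebibliography}
\end{document}
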